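\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\setenumerate[1]{label={\arabic*)}}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}
\newcommand{\Cov}{\textup{-Cov}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\stX}{\mathcal{X}}
\newcommand{\stY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LAlg}{LAlg}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
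\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Irreducibility of the stack of ramified Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite, flat and finitely presented group schemes $G$ over a ring for which the stack of $G$-covers is irreducible, with no assumption of linear reductivity. Along the way we show that this stack is integral for $\mu_5$, $\mu_6$, $\mu_7$ and $\mu_2^3$, the four diagonalizable groups left open by Tonini.
\end{abstract}

\section*{Introduction}

Fix a commutative ring $R$ and a finite, flat and finitely presented group scheme $G$ over it. Following Tonini \cite{T14}, a \emph{$G$-cover} of an $R$-scheme $T$ is a finite locally free $T$-scheme with an action of $G$ whose algebra of functions is, fppf locally on $T$, the regular representation. These objects form an algebraic stack $G\Cov$ of finite type over $R$, and the torsors form an open substack $\B G$. Over a field, $G\Cov$ is irreducible exactly when every $G$-cover is a limit of torsors.

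Call a finite abelian group $M$ \emph{small} if $|M|\le 7$ or $M\simeq(\Z/2)^3$, and write $\D(M)$ for the diagonalizable group with character group $M$. The known obstructions to irreducibility are the following.

\begin{thm*}[{\cite[Theorem B]{T17}, \cite[Corollary 4.17]{T14}}]
The stack $G\Cov$ is reducible if $G$ is linearly reductive and nonabelian, or if $G=\D(M)$ with $M$ not small.
\end{thm*}

This leaves two questions. The first concerns small groups: $\D(M)\Cov$ is integral for $|M|\le4$, and the cases $\Z/5$, $\Z/6$, $\Z/7$, $(\Z/2)^3$ are posed as open in the introduction of \cite{T14}. The second concerns groups that are not linearly reductive. Here the picture must change, because for a unipotent group every cover is a torsor (see \cite{T13} for $\alpha_p$, and \cite[Proposition 6.2]{CEPT}). The detailed study of $S_3$-covers in \cite{T21} excludes characteristics $2$ and $3$. We answer both questions.

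\begin{defn*}
A finite group scheme $G$ over an algebraically closed field $k$ is \emph{admissible} if it has normal subgroup schemes $U\subseteq Z\subseteq N$ such that:
\begin{enumerate}
\item $U$ and $N/Z$ are unipotent;
\item $Z/U$ is connected, diagonalizable and central in $G/U$;
\item $G/N$ is a constant abelian group of order invertible in $k$;
\item the character group of $(Z/U)\times(G/N)$ is small.
\end{enumerate}
\end{defn*}

\begin{mainthm}\label{A}
Let $G$ be a finite, flat and finitely presented group scheme over $R$. The stack $G\Cov$ is irreducible if and only if $\Spec R$ is irreducible and the geometric generic fiber of $G$ is admissible. In this case all geometric fibers of $G$ are admissible and all geometric fibers of $G\Cov$ are integral.
\end{mainthm}

Over an algebraically closed field of characteristic $p\geq0$ the criterion takes the following forms.
\begin{itemize}
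\item A linearly reductive group is admissible if and only if it is $\D(M)$ with $M$ small (see \ref{lem:span}). Thus Theorem \ref{A} contains the theorem quoted above.
\item If $p=0$ or $p\ge11$ then necessarily $Z=U$. The admissible groups are then the semidirect products $U\rtimes\D(M)$ with $U$ unipotent and $M$ small.
\item For $p>0$, a constant group is admissible if and only if it has a normal Sylow $p$-subgroup with small abelian quotient. For instance $S_3\Cov$ is integral for $p=3$ and reducible otherwise.
\item For $p=2,3,5,7$ there are further examples. The height one group whose Lie algebra is the Heisenberg algebra $[x,y]=z$, with $x^{[p]}=y^{[p]}=0$ and $z^{[p]}=z$, is a central extension of $\alpha_p^2$ by $\mu_p$. It is not of the form $U\rtimes \D(M)$, and its stack of covers is irreducible exactly when $p\le7$.
\end{itemize}

The diagonalizable case is one of the ingredients. We prove it by a combinatorial argument that needs no computer calculation.

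\begin{mainthm}\label{B}
If $M$ is small, then $\D(M)\Cov$ is integral over every integral domain. In particular this holds for $\mu_5$, $\mu_6$, $\mu_7$ and $\mu_2^3$.
\end{mainthm}

The second ingredient compares $G$-covers with algebras under a linearly reductive group. Let $\LAlg^G_R$ be the stack of locally free algebras of finite rank with an action of $G$. In \cite[Theorem 2.1]{T17} it is shown that induction from an open and closed subgroup is \'etale. The stabilizers of a $G$-cover need not be open in $G$, so we replace induction by a correspondence. Given a second finite, flat and finitely presented group scheme $H$, let $\stY_{G,H}\subseteq\LAlg_R^{G\times H}$ be the open substack of algebras on whose spectrum each of $G$ and $H$ acts freely.

\begin{mainthm}\label{C}
If $H$ is linearly reductive, the maps
\[
\alpha\colon\stY_{G,H}\longrightarrow\LAlg^G_R,\ C\longmapsto C^H
\qquad\text{and}\qquad
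\beta\colon\stY_{G,H}\longrightarrow\LAlg^H_R,\ C\longmapsto C^G
\]
are smooth and $\alpha^{-1}(\B G)=\beta^{-1}(\B H)$. If $R$ is an algebraically closed field, every $G$-cover of $\Spec R$ is in the image of $\alpha$ for some linearly reductive subgroup $H$ of $G$.
\end{mainthm}

The deformation argument behind Theorem \ref{C} follows the local structure theory of tame stacks in \cite{AOV}. We also remove linear reductivity from the description of monoidal functors in \cite[Theorem A]{T17} (see \ref{prop:monoidal}).

The last ingredient is group theoretic. Suppose two characters of a diagonalizable subgroup have the same multiplicity in every representation of $G$. Then one can build a $G$-cover that is not a limit of torsors, by inducing a square zero algebra as in the proof of \cite[Theorem B]{T17}. We show that a group is admissible if it has no such pair of characters and all its diagonalizable subgroups have small character group. The proof uses no classification of simple groups or simple Lie algebras.

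Section 1 contains the proof of Theorem \ref{C} and Section 2 that of Theorem \ref{B}. In Section 3 we treat admissible groups. In Section 4 we prove the group theoretic statement and deduce Theorem \ref{A}.

\section*{Notation}

We write $R[G]$ for the algebra of functions on $G$ and $\Loc^GR$ for the category of representations that are locally free of finite rank. The stack $\LAlg^G_R$ is algebraic and locally of finite presentation, and $G\Cov$ is open in it \cite[Proposition 1.5]{T17}. We denote by $\overline{\B G}$ the topological closure of $\B G$ in $\LAlg^G_R$. For $A\in\LAlg^G_R(T)$ we set $\stX_A=[\Spec A/G]$ and $\Omega^A_V=(A\otimes V)^G$. The character group of a diagonalizable group $T$ is $X(T)$.

The letter $k$ denotes an algebraically closed field and $p$ its characteristic. A finite group scheme over $k$ decomposes as $G=G^0\rtimes G(k)$. For $p>0$, $G_1$ is the kernel of the Frobenius map $G\to G^{(p)}$. We use the following standard facts.
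\begin{itemize}
\item $G$ is linearly reductive if and only if $G^0$ is diagonalizable and $|G(k)|$ is invertible in $k$. Linear reductivity passes to subgroups, quotients and extensions \cite[\S2]{AOV}.
\item Over $k$, an extension of a diagonalizable group by a unipotent group splits \cite[XVII, 5.1.1]{SGA3}.
\item Groups of height one correspond to restricted Lie algebras, compatibly with base change. Groups of multiplicative type correspond to tori, and unipotent groups to algebras all of whose elements are $p$-nilpotent \cite[II, \S7 and IV]{DG}.
\end{itemize}

\section{Tame algebras and change of group}

Here $G$ is any finite, flat and finitely presented group scheme over $R$, and our goal is Theorem \ref{C}.

\begin{defn}
An algebra $A\in\LAlg^G_R(T)$ is \emph{tame} if the stabilizers of the geometric points of $\Spec A$ are linearly reductive. For $T$ affine this is equivalent, by \cite[Theorem 3.2]{AOV}, to the exactness of $(-)^G$ on equivariant $A$-modules.
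\end{defn}

The next lemma is known; see \cite{CEPT} and, for a general statement, \cite{Vial}.

\begin{lem}\label{lem:tame}
Let $T$ be affine. Then $A$ is tame if and only if there is an equivariant $R$-linear map $R[G]\to A$ sending $1$ to $1$. In this case $\Omega^A_V$ is a direct summand of $A\otimes V$, and quasi-coherent sheaves on $\stX_A$ have no higher cohomology.
\end{lem}

\begin{proof}
Such a map is an invariant lift of $1$ along the surjection $A\otimes R[G]^\vee\to A$ given by evaluation at $1$. It exists if $(-)^G$ is exact. Conversely, it splits this surjection of equivariant $A$-modules. Then for any equivariant $A$-module $E$, the module $E^G=\Hom^G_A(A,E)$ is a functorial direct summand of $\Hom^G(R[G]^\vee,E)\simeq E$, so $(-)^G$ is exact. Dualizing the splitting shows that $E$ is a direct summand of the acyclic comodule $E\otimes R[G]$.
\end{proof}

Let $\Mon^G_R$ be the stack of $R$-linear exact monoidal functors from $\Loc^GR$ to locally free sheaves of finite rank, as in \cite{T17}.

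\begin{prop}\label{prop:monoidal}
The functor $A\mapsto\Omega^A$ is an equivalence between the stack of tame algebras and $\Mon^G_R$. If $R=k$, an algebra $A\in\LAlg_k^G(k)$ is a $G$-cover if and only if it is tame and $\dim\Omega^A_V=\dim V$ for all $V\in\Loc^Gk$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{T17}, $\Omega$ identifies equivariant quasi-coherent algebras with left exact $R$-linear monoidal functors taking quasi-coherent values. If $A$ is tame, then $\Omega^A$ is exact with locally free values by \ref{lem:tame}. Conversely, suppose $\Omega^A$ has these properties. Then $A\simeq\Omega^A_{R[G]}$ is locally free of finite rank. Exactness applied to $R[G]^\vee\to R$ gives, on affine open subsets, the map required in \ref{lem:tame}.

Now let $R=k$. An equivariant isomorphism $k[G]\simeq A$ sends $1$ to a nonzero scalar, so a $G$-cover is tame. It satisfies the dimension condition because $(k[G]\otimes V)^G\simeq V$. Conversely, a tame $A$ is an injective $G$-module, since $\Hom^G(V,A)=\Omega^A_{V^\vee}$ is exact in $V$. An injective module is determined by the multiplicities of the simple modules in its socle. The dimension condition says that these are the same for $A$ and for the injective module $k[G]$.
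\end{proof}

\begin{lem}\label{lem:lift}
Let $A$ be tame over an affine scheme and let $\stX_0\subseteq\stX_A$ be defined by a nilpotent ideal. For any finite, flat and finitely presented group scheme $H$ over $R$, every $H$-torsor over $\stX_0$ extends to $\stX_A$.
\end{lem}

\begin{proof}
We may assume that the ideal has square zero. Embed $H$ in some $\GL_n$, using a free module that has $R[H]$ as a direct summand. The quotient $\GL_n/H$ is affine, and it is smooth because $\GL_n$ is a smooth fppf cover of it. An $H$-torsor amounts to a vector bundle of rank $n$ together with a section of the associated smooth affine bundle with fiber $\GL_n/H$. The obstructions to extending these two data lie in $H^2$ and $H^1$ of quasi-coherent sheaves on $\stX_A$. They vanish by \ref{lem:tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, first sentence]
For $C\in\stY_{G,H}(T)$, the scheme $\Spec C$ is an $H$-torsor over $\Spec C^H$ and a $G$-torsor over $\Spec C^G$. Hence $C^H$ and $C^G$ are locally free of finite rank, their formation commutes with base change, and
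\begin{equation}\label{eq:same}
[\Spec C^H/G]\simeq[\Spec C/(G\times H)]\simeq[\Spec C^G/H].
\end{equation}
The last description shows that this stack has linearly reductive stabilizers, so $C^H$ and $C^G$ are tame. Each of them is a torsor exactly when the stack \eqref{eq:same} maps isomorphically to $T$. Thus $\alpha^{-1}(\B G)=\beta^{-1}(\B H)$.

All three stacks in the statement are locally of finite presentation, so we check smoothness by infinitesimal lifting. Let $T_0\subseteq T$ be a square zero thickening of affine schemes, let $C_0\in\stY_{G,H}(T_0)$, and let $A\in\LAlg^G_R(T)$ lift $C_0^H$. Then $A$ is tame, and $C_0$ defines an $H$-torsor over $\stX_A\times_TT_0$. By \ref{lem:lift} it extends to $\stX_A$, giving a $G$-equivariant $H$-torsor $\Spec C\to\Spec A$. The action of $G$ on $\Spec C$ is free, as this can be tested on geometric points. So $C$ is the required lift. For $\beta$, exchange the roles of $G$ and $H$.
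\end{proof}

Smooth maps are open, so taking preimages along them commutes with closure. Therefore
\begin{equation}\label{eq:closure}
\alpha^{-1}(\overline{\B G})=\beta^{-1}(\overline{\B H}).
\end{equation}
The following proposition contains the last sentence of Theorem \ref{C}.

\begin{prop}\label{prop:slice}
Let $R=k$. For a linearly reductive subgroup $H\subseteq G$ and $B\in\LAlg^H_k(k)$, consider the condition
\begin{equation}\label{eq:rank}
\dim(B\otimes V)^H=\dim V\quad\text{for all }V\in\Loc^Gk.
\end{equation}
\begin{enumerate}
\item If $B$ satisfies \eqref{eq:rank}, there is $C\in\stY_{G,H}(k)$ such that $\beta(C)\simeq B$ and $\alpha(C)$ is a $G$-cover.
\item If $A\in G\Cov(k)$, there are a linearly reductive subgroup $H\subseteq G$ and $C\in\stY_{G,H}(k)$ such that $\alpha(C)\simeq A$ and $\beta(C)$ satisfies \eqref{eq:rank}.
\end{enumerate}
\end{prop}

\begin{proof}
1) Take $C=B\otimes k[G]$, with the diagonal action of $H$. Then $\beta(C)=B$, and $\alpha(C)=\ind_H^GB$ is tame. By Frobenius reciprocity $(\ind_H^GB\otimes V)^G\simeq(B\otimes V)^H$, so \ref{prop:monoidal} applies.

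2) Let $H$ be the stabilizer of a point of $\Spec A$. It is linearly reductive by \ref{prop:monoidal}. Since $A^G=k$ contains no nontrivial idempotent, $G(k)$ acts transitively on the points of $\Spec A$. The orbit of our point therefore gives a closed substack $\B H\subseteq\stX_A$ defined by a nilpotent ideal $I$.

Extend the tautological $H$-torsor over $\B H$ to $\stX_A$ by \ref{lem:lift}, and let $\Spec C$ be its pullback to $\Spec A$. Over the orbit this pullback is $G$ itself, so $G$ acts freely and $C\in\stY_{G,H}(k)$. Put $B=C^G$. Under \eqref{eq:same}, the ideal $I$ corresponds to an $H$-stable nilpotent ideal $\mathfrak m\subseteq B$ with $B/\mathfrak m=k$.

A representation $V$ of $G$ defines a vector bundle on $\stX_A$. Its global sections are $\Omega^A_V$ and its restriction to $\B H$ is $V_{|H}$. Filter it by the powers of $I$. Since taking global sections is exact,
\[
\dim V=\dim\Omega^A_V=\sum_i\dim(\mathfrak m^i/\mathfrak m^{i+1}\otimes V)^H=\dim(B\otimes V)^H.\qedhere
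\]
\end{proof}

\section{Covers under diagonalizable groups}

We now prove Theorem \ref{B}. Fix a finite abelian group $M$. As in \cite{T14}, let $P_M$ be the commutative monoid generated by symbols $\psi_{a,b}$, for $a,b\in M$, subject to
\[
\psi_{a,0}=1,\qquad\psi_{a,b}=\psi_{b,a},\qquad\psi_{a,b}\psi_{a+b,c}=\psi_{b,c}\psi_{a,b+c}.
\]
The scheme $\Spec R[P_M]$ classifies $\D(M)$-covers with a homogeneous basis $(v_a)_{a\in M}$ such that $v_0=1$, the multiplication being $v_av_b=\psi_{a,b}v_{a+b}$. It is thus a torsor under a split torus over $\D(M)\Cov$.

Let $\Lambda$ be the free abelian group on symbols $e_a$ with $a\ne0$, set $e_0=0$, and define
\[
\delta\colon P_M\longrightarrow\Lambda,\qquad\delta(\psi_{a,b})=e_a+e_b-e_{a+b}.
\]
The \emph{degree} of $u\in P_M$ is the sum of the coordinates of $\delta(u)$. The generators $\psi_{a,b}$ with $a,b\neq0$ have positive degree.

For a nonempty finite multiset $T$ in $M$ with sum $\Sigma T$, define $\psi_T\in P_M$ by $\prod_{a\in T}v_a=\psi_Tv_{\Sigma T}$. Then
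\begin{equation}\label{eq:blocks}
\psi_{T\sqcup T'}=\psi_T\,\psi_{T'}\,\psi_{\Sigma T,\Sigma T'},\qquad
\delta(\psi_T)=\sum_{a\in T}e_a-e_{\Sigma T}.
\end{equation}

\begin{prop}\label{prop:injective}
If $M$ is small, then $\delta$ is injective.
\end{prop}

\begin{proof}
Suppose not, and choose $u\ne u'$ with $\delta(u)=\delta(u')$ of minimal degree. This degree is positive. By minimality,
\begin{equation}\label{eq:coprime}
\text{no $\psi_{a,b}$ with $a,b\neq0$ divides both $u$ and $u'$.}
\end{equation}

\emph{Step 1: a normal form.} Write $u=\prod_i\psi_{T_i}$, where each $T_i$ consists of at least two nonzero elements and $\sum_i|T_i|$ is minimal. We call the $T_i$ \emph{blocks} and their elements \emph{letters}. An \emph{$n$-block} is a block with sum $n$.

No sum $s=\Sigma T_i$ is a letter. Indeed, if $s\in T_j$ with $j\ne i$, then $\psi_{T_i}\psi_{T_j}=\psi_{T_i\sqcup(T_j-\{s\})}$. If $s\in T_i$, then $\psi_{T_i}=\psi_{T_i-\{s\}}$. Both contradict minimality. Hence the positive part of $\delta(u)$ is the multiset of letters, and its negative part is the multiset of nonzero sums. Write $u'$ in the same way. The two \emph{sides} $u$ and $u'$ have the same letters, with multiplicities.

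No block contains a nonempty submultiset with sum zero. Suppose for instance that a block of $u$ contains one, and let $a$ be one of its letters. Then $\psi_{a,-a}$ divides $u$. Since $\psi_{a,-a}=\psi_{-a,a+b}\psi_{a,b}$, every $\psi_{a,b}$ divides $u$. But $a$ also lies in a block of $u'$, together with some letter $b$, which contradicts \eqref{eq:coprime}.

In particular all sums are nonzero, and for each $n$ the two sides have the same number of $n$-blocks. Let $S$ be the set of letters and $N$ the set of sums. They are disjoint nonempty subsets of $M-\{0\}$. From \eqref{eq:blocks} and \eqref{eq:coprime} we get two rules.
\begin{enumerate}[label=(\roman*)]
\item A two-element multiset $\{a,b\}$, with $a=b$ allowed, cannot be contained both in a block of $u$ and in a block of $u'$.
\item If $a$ lies in an $n$-block of $u$ and $a'$ in an $n$-block of $u'$, then $\{a,n-a\}\ne\{a',n-a'\}$. In particular $a\ne a'$.
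\end{enumerate}
By (ii) we have $|N|\ge2$.

\emph{Step 2: if $M=(\Z/2)^3$ or $|S|\le3$, every block has two letters.} For $M=(\Z/2)^3$, a larger block is a basis $\{a,b,c\}$, with sum $n$ say. The pairs $\{a,n-a\}$, $\{b,n-b\}$, $\{c,n-c\}$ exhaust $M-\{0,n\}$, which contradicts (ii).

Now let $|S|\le3$, and suppose one side has a block with at least three letters. The two sides have equally many blocks and letters, so the other side has such a block too. By (ii) no block contains all elements of $S$, so these two blocks have repeated letters. Say $a$ is repeated in a block of $u$ and $b$ in a block of $u'$. By (i) we have $a\ne b$.

Again by (i), $b$ is never repeated in a block of $u$. So it lies in an $n$-block of $u$, for some $n$, together with a letter $x\neq b$. By (ii), $|S|=3$ and the $n$-blocks of $u'$ consist of copies of the remaining letter $y$. Thus $y$ is repeated in a block of $u'$, and $y\ne a$ by (i). We have shown that the letter different from $a$ and $b$ is repeated in a block of $u'$. By symmetry it is repeated in a block of $u$, which contradicts (i).

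\emph{Step 3: the case $N=\{n,n'\}$.} By (ii) we have $S=S_1\sqcup S_2$, where $S_1$ is the set of letters of the $n$-blocks of $u$ and also that of the $n'$-blocks of $u'$, and $S_2$ is described in the same way with $n$ and $n'$ exchanged. By (i) we have $|S_1|,|S_2|\ge2$, so $|M|\ge7$.

If $M=(\Z/2)^3$, Step 2 shows that $S_1$ and $S_2$ are stable under translation by $n$ and $n'$. This is impossible, because $\langle n,n'\rangle$ has only one coset not containing $0$.

So $M=\Z/7$, $S_1=\{a,b\}$ and $S_2=\{c,d\}$. By (i), on one of the two sides no block contains both $a$ and $b$. On that side the blocks with letters in $S_1$ are \emph{pure}: each consists of copies of a single letter. Both $a$ and $b$ are then repeated there. By (i), on the other side all blocks with letters in $S_1$ equal $\{a,b\}$. Say there are $r$ of these.

The pure blocks contain $2r$ letters in total and all have the same sum. Since $2a\ne2b$, they do not all have two letters, so there are fewer than $r$ of them. Hence one element of $N$, say $n'$, is the sum of more blocks than the other, and $a+b=n'$. The same argument for $S_2$ gives $c+d=n'$.

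It follows that $a+b\neq n$ and $c+d\ne n$. Together with (ii), this shows that the four pairs $\{x,n-x\}$ with $x\in S$ are distinct. But $\Z/7-\{0,n\}$ contains only three such pairs.

\emph{Step 4: the case $|N|\ge3$.} Either $|S|\le3$, or $M=(\Z/2)^3$ and $|S|=4$. In both cases all blocks have two letters by Step 2. By (ii), every $n\in N$ is the sum of two blocks with no common letter. So at least six different two-element multisets in $S$ occur as blocks. This forces $|S|\ge3$ and $|M|\geq7$.

If $S=\{x,y,z\}$, all six multisets occur, two for each sum. Then $\{x,y\}$ must be paired with $\{z,z\}$, and $\{y,z\}$ with $\{x,x\}$. The equations $x+y=2z$ and $y+z=2x$ give $3(x-z)=0$, which is impossible in $\Z/7$ and in $(\Z/2)^3$.

If $|S|=4$, then $M=(\Z/2)^3$ and no block has a repeated letter. So the six blocks form the three partitions of $S$ into two pairs, one partition for each sum. For each sum, one pair occurs only in $u$ and the other only in $u'$. The equality of the multisets of letters then gives a nontrivial linear relation among $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. These vectors are independent, and this last contradiction ends the proof.
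\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $R$ is a domain, then $R[P_M]\subseteq R[\Lambda]$ is a domain by \ref{prop:injective}, and its spectrum is a smooth atlas of $\D(M)\Cov$.
\end{proof}

The reducibility for the remaining groups is \cite[Corollary 4.17]{T14}. We include a proof in the form needed over an arbitrary base.

\begin{prop}\label{prop:notsmall}
If $M$ is not small, there is $B\in\D(M)\Cov(R)$ none of whose fibers lies in $\overline{\B\D(M)}$.
\end{prop}

\begin{proof}
We look for disjoint subsets $S,N\subseteq M-\{0\}$ such that the vectors $\delta(\psi_{a,b})$, indexed by the unordered pairs with $a,b\in S$ and $a+b\in N$, are linearly dependent.

Suppose $|M|=2h$. Choose a subgroup $M_0$ of index $2$, containing the $2$-torsion of $M$ if $h=4$. This is possible since $M\not\simeq(\Z/2)^3$. Take $S=M-M_0$ and $N=M_0-\{0\}$. There are $(h^2-i)/2$ pairs, where $i\le h$ is the number of elements of order $2$ in $S$, and $i=0$ if $h=4$. As $h\geq4$, this number is at least $2h-1$. All the vectors are killed by the linear form equal to $1$ on $S$ and $2$ on $N$, so they span a space of dimension at most $2h-2$.

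Suppose $|M|$ is odd. If $M$ is cyclic, take a generator $d$ and $a=2d$. Otherwise take a basis $a,d$ of a subgroup $(\Z/\ell)^2$. Put $a_i=a+id$, $S=\{a_0,a_1,a_2,a_3\}$ and $N=\{2a+2d,2a+3d,2a+4d\}$. Then
\[
\delta(\psi_{a_0,a_2}\psi_{a_1,a_3}\psi_{a_1,a_2})=\delta(\psi_{a_1,a_1}\psi_{a_2,a_2}\psi_{a_0,a_3}).
\]
This relation is nontrivial, because $\{a_1,a_1\}$ occurs only on the right.

In both cases we obtain monomials $u_+,u_-$ with $\delta(u_+)=\delta(u_-)$, involving disjoint nonempty sets of pairs $E_+,E_-$. On a torsor, the $\psi_{a,b}$ are fppf locally of the form $t_at_b/t_{a+b}$. So $u_+=u_-$ holds on the closure of the torsor locus in $\Spec R[P_M]$.

Define $B$ by $v_av_b=v_{a+b}$ for $\{a,b\}\in E_+$, and $v_av_b=0$ for all other $a,b\ne0$. Since $S\cap N=\emptyset$, any product of three basis elements of nonzero degree vanishes, so $B$ is associative. On $B$ we have $u_+=1$ and $u_-=0$.
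\end{proof}

\section{Covers under admissible groups}

In this section $G$ is an admissible group over $k$, and we show that $G\Cov$ is integral.

\begin{lem}\label{lem:span}
Every linearly reductive subgroup $H\subseteq G$ is diagonalizable with small character group. The restrictions of the representations of $G$ span $\Q[X(H)]$.
\end{lem}

\begin{proof}
Since $H\cap U$ is both unipotent and linearly reductive, it is trivial, and we may assume $U=1$. The connected diagonalizable group $H^0$ maps trivially to $G/N$ and then to $N/Z$, so it lies in the central subgroup $Z$. The group $N(k)$ is a $p$-group (trivial if $p=0$), so $H(k)$ embeds in $G/N$. Hence $H=H^0\times H(k)$ is isomorphic to a subgroup of $Z\times(G/N)$. The first claim follows, because quotients of small groups are small.

The span $E$ of the restrictions is a subalgebra of $\Q[X(H)]$. It is stable under the Adams operations, which are polynomials in the exterior powers and send each character $\chi$ to $\chi^n$. It contains the characters of $H(k)$, since they extend to $G/N$.

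Let $\sigma\in X(H^0)$, viewed as a character of $H$ trivial on $H(k)$. Extend $\sigma_{|H^0}$ to $Z$, and let $V\neq0$ be the corresponding isotypic component of $k[G]$. It is a representation of $G$ because $Z$ is central. For $n=|H(k)|$, the $n$-th Adams operation sends $V_{|H}$ to $(\dim V)\sigma^n$. As $n$ is prime to the order of $H^0$, the algebra $E$ contains $X(H^0)$. Therefore $E=\Q[X(H)]$.
\end{proof}

\begin{prop}\label{prop:sufficient}
The stack $G\Cov$ is integral.
\end{prop}

\begin{proof}
Let $A\in G\Cov(k)$, take $H$ and $C$ as in \ref{prop:slice}, 2), and put $B=\beta(C)$. By \eqref{eq:rank} and \ref{lem:span}, every character of $H$ has multiplicity one in $B$. So $B\in H\Cov(k)$.

By \ref{lem:span} and Theorem \ref{B}, $H\Cov$ is an integral open substack of $\LAlg^H_k$ containing $\B H$. Thus $B\in\overline{\B H}$, and $\LAlg^H_k$ is reduced at $B$. By \eqref{eq:closure} and the smoothness of $\alpha$ and $\beta$, we get that $A\in\overline{\B G}$ and that $G\Cov$ is reduced at $A$. Since $G\Cov$ is of finite type over $k$ and $\B G$ is irreducible, the claim follows.
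\end{proof}

\section{Separation of characters and the classification}

It remains to show that admissibility is necessary. We first isolate the two properties that irreducibility forces on a group.

\begin{defn}
Let $G$ be a finite group scheme over $k$. We consider the following conditions, each required for every algebraically closed field $K\supseteq k$ and every diagonalizable subgroup $T\subseteq G_K$.
\begin{enumerate}[label=(D\arabic*)]
\item The group $X(T)$ is small.
\item For any $\chi\ne\chi'$ in $X(T)$ there is a simple $G$-module $V$ such that $\chi$ and $\chi'$ have different multiplicities in $V\otimes K$.
\end{enumerate}
\end{defn}

Under (D2), an element of $G(k)$ that normalizes a diagonalizable subgroup of $G$ centralizes it, because conjugation preserves multiplicities.

For $p>0$, let $W$ be a vector space of dimension $d$ over $k$, and let $L\subseteq\End(W)$ be a Lie subalgebra closed under $p$-th powers. We say that $L$ is \emph{split} if the characteristic polynomial of its generic element has all its roots in the perfect closure of the polynomial ring $k[L]$. This is a variant of the property L of Motzkin and Taussky \cite{MT}. We write $L^\infty$ for the intersection of the terms of the lower central series of $L$.

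\begin{lem}\label{lem:lie}
If $L$ is split, then $L^\infty$ consists of nilpotent endomorphisms.
\end{lem}

\begin{proof}
Put $c_w(X)=\det(X-w)$ and
\[
J=\{y\in L\mid c_{w+y}=c_w\text{ for all }w\in L\}.
\]
This set is closed under addition and, by homogeneity, under scalar multiplication. Taking $w=0$ shows that its elements are nilpotent. We prove that $L^\infty\subseteq J$.

Let $t\in L$ be toral, that is $t^p=t$, with eigenspaces $W_j$ of dimension $d_j$ for $j\in\F_p$. \emph{We claim that $[t,L]\subseteq J$.} Fix $w\in L$ and an indeterminate $a$. By hypothesis, each eigenvalue $\lambda$ of $w+at$ lies in $k[a^{1/q}]$ for some power $q$ of $p$. If all the $\lambda-aj$ had positive degree in $a$, then $(\lambda-at)^{-1}$ would have entries of negative degree, and $\lambda-at-w$ would be invertible. So some $\lambda-aj$ is constant, and
\[
\det(X-w-at)=\prod_{j\in\F_p}Q_j(X-aj)\qquad\text{with }Q_j\in k[X]\text{ monic.}
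\]
Substitute $X=Y+aj$ and compare leading coefficients in $a$. On the left, the degree in $a$ is $d-d_j$, and the leading coefficient is a nonzero scalar times $c_{w_j}(Y)$, where $w_j\in\End(W_j)$ is the diagonal block of $w$. On the right it is a nonzero scalar times $Q_j(Y)$. So $Q_j=c_{w_j}$, and setting $a=0$ gives $c_w=\prod_jc_{w_j}$. The elements of $[t,L]$ have zero diagonal blocks, which proves the claim.

Next let $y\in L$ satisfy $[t,y]=iy$ with $i\in\F_p^*$. By the claim $y$ is nilpotent. For $c\in k$ consider Winter's element \cite{Winter}
\[
t_c=t+\sum_{r\ge0}(cy)^{p^r}\in L.
\]
Jacobson's formula gives $(t+cy)^p=t+cy+(cy)^p$, and the $y^{p^r}$ with $r\ge1$ commute with $t$ and $y$. Hence $t_c$ is toral. By the claim, $[t_c,z]\in J$ for all $z\in L$ and all $c\in k$. Taking the coefficient of $c$ gives $[y,z]\in J$.

Thus $J$ contains $[t,L]+[[t,L],L]$. This subspace is an ideal, as one sees from the eigenspace decomposition of $\ad t$. Let $I\subseteq J$ be the sum of these ideals over all toral $t$. For $x\in L$ and large $n$, the semisimple element $x^{p^n}$ is a linear combination of toral elements of $L$. So $(\ad x)^{p^n}$ vanishes on $L/I$. By Engel's theorem $L/I$ is nilpotent, that is $L^\infty\subseteq I$.
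\end{proof}

\begin{lem}\label{lem:central}
Assume that $G$ satisfies \textup{(D2)}. Let $N$ be normal in $G$, and let $S$ be a diagonalizable normal subgroup of $N$ with $N/S$ unipotent. Then $S$ is central in $G$.
\end{lem}

\begin{proof}
Over any $k$-algebra, a diagonalizable group has no nontrivial homomorphism to $\mathbb G_a$, hence none to the base change of $N/S$. Applying this to the conjugates of $S$ shows that $S$ is normal in $G$. The automorphism scheme of $S$ is constant, so $G^0$ acts trivially on $S$. The group $G(k)$ acts trivially by (D2).
\end{proof}

\begin{prop}\label{prop:structure}
A finite group scheme $G$ over $k$ satisfying \textup{(D1)} and \textup{(D2)} is admissible.
\end{prop}

\begin{proof}
Let $W$ be the direct sum of the simple $G$-modules and let $U$ be its kernel. The group $U$ is unipotent, as it acts trivially on the composition factors of a faithful representation. Diagonalizable subgroups of $(G/U)_K$ lift isomorphically to $G_K$, and $G/U$ has the same simple modules as $G$. So $G/U$ satisfies (D1) and (D2), and we may assume that $W$ is faithful.

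In Steps 1--4 we find a central connected diagonalizable subgroup $S$ with $G^0/S$ unipotent. If $p=0$ we take $S=1$, so in these steps we assume $p>0$. Let $\g$ be the Lie algebra of $G$. We will use the following observation:
\begin{equation}\label{eq:nil}
\text{a $G$-stable subalgebra $\mathfrak n\subseteq\g$ of $p$-nilpotent elements is zero.}
\end{equation}
Indeed, in each simple $G$-module the vectors killed by $\mathfrak n$ form a $G$-submodule, which is nonzero by Engel's theorem. So $\mathfrak n$ kills $W$.

\emph{Step 1: $\g$ is nilpotent.} Let $F=k(\g)$ and let $x\in\g\otimes F$ be the generic element. For large $n$, the element $x^{[p]^n}$ generates a torus of $\g\otimes F$. It corresponds to a subgroup $T\subseteq G_F$ of multiplicative type. The absolute Galois group of $F$ acts on the geometric characters of $T$ and preserves their multiplicities in every representation defined over $k$. (Compare the action of the toral stabilizer on weights in \cite{BFS}.) By (D2) this action is trivial, so $T$ is diagonalizable over $F$.

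The eigenvalues of $x^{[p]^n}$ on $W$ therefore lie in $F$. Being integral over $k[\g]$, they lie in $k[\g]$. Thus $\g\subseteq\End(W)$ is split, and $\g^\infty=0$ by \ref{lem:lie} and \eqref{eq:nil}.

\emph{Step 2: the maximal torus of $\g$.} Since $\g$ is nilpotent, its semisimple elements are central. They form a torus $\mathfrak s$, and all elements of $\g/\mathfrak s$ are $p$-nilpotent. Let $S_1\subseteq G_1$ be the subgroup corresponding to $\mathfrak s$. It is central in $G_1$ with unipotent quotient, so it is central in $G$ by \ref{lem:central}.

Choose a maximal connected diagonalizable subgroup $S\supseteq S_1$ of $G$. Its Frobenius kernel is $S_1$. If $S\ne S_1$, then $X(S)$ is a small $p$-group not killed by $p$. This forces $p=2$, $S\simeq\mu_4$ and $S_1\simeq\mu_2$.

\emph{Step 3: $S$ is central.} Only the case $S\simeq\mu_4$ needs a proof. Identify $X(S)=\Z/4$. Since $S_1$ is central, the weight decomposition of $\g$ is $\g=\g_0\oplus\g_2$, and we write $y=y_0+y_2$ accordingly.

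By (D2) there is a simple module $V$ in which the weights $1$ and $3$ have different multiplicities. The central group $S_1$ acts on $V$ by a single character, so $V=V_1\oplus V_3$ with $\dim V_1\ne\dim V_3$. The toral generator $s$ of $\mathfrak s$ acts on $V$ as the identity. Let $\rho\colon\g\to\End(V)$ be the action. For a fixed large $n$ we have $y^{[2]^n}=f(y)s$, where $f$ is a polynomial function on $\g$. Thus $\rho(y)$ has the single eigenvalue $f(y)^{1/2^n}$, and it is nilpotent only if $y$ is $2$-nilpotent.

Let $\tau$ be the projection onto $V_1$ along $V_3$. Then $[\tau,\rho(y)]=\rho(y_2)$, so $L=\rho(\g)+k\tau$ is closed under brackets and squares. For $x=\rho(y)+c\tau$ we compute
\[
x^2+cx=\rho(y^{[2]}+cy_0).
\]
Hence the eigenvalues of $x$ are roots of $Q=X^2+cX+\gamma$, where $\gamma=f(y^{[2]}+cy_0)^{1/2^n}$.

Take $(y,c)$ generic. If $Q$ were irreducible over the perfect closure of $k(\g\times\mathbb A^1)$, the characteristic polynomial of $x$ would be a power of $Q$. Specializing to $(y,c)=(0,1)$, that of $\tau$ would be a power of $X(X+1)$, contradicting $\dim V_1\ne\dim V_3$. So the roots of $Q$ lie in this perfect field. By integrality they lie in the perfect closure of $k[\g\times\mathbb A^1]$. Therefore $L$ is split.

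Since $\ad\tau$ is the identity on $\rho(\g_2)$, we have $\rho(\g_2)\subseteq L^\infty$. By \ref{lem:lie}, the ideal $\mathfrak i$ of $\g$ generated by $\g_2$ consists of $2$-nilpotent elements.

We now check that $\mathfrak i$ is $G$-stable. The Frobenius map sends $S$ onto the central subgroup $S_1^{(2)}$ of $G^{(2)}$. Its preimage $G'=G_1S$ is therefore normal in $G$. Starting from $\g$, repeatedly take the kernel of the map to the $G'$-coinvariants. Since $G'$ is normal, this gives a decreasing chain of $G$-submodules. Its stable term $\mathfrak j$ is the smallest $G'$-submodule such that $\g/\mathfrak j$ has only trivial composition factors.

The submodule $\mathfrak j$ is an ideal containing $\g_2$, so $\mathfrak i\subseteq\mathfrak j$. On the other hand $\mathfrak i$ is stable under $G_1$ and $S$, and $S$ acts trivially on $\g/\mathfrak i$. Hence $G'$ acts on $\g/\mathfrak i$ through a quotient of the unipotent group $G_1/S_1$, and $\mathfrak j\subseteq\mathfrak i$. So $\mathfrak i=\mathfrak j$ is $G$-stable, and it vanishes by \eqref{eq:nil}.

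Thus $S$ acts trivially on $\g$, hence on $G_1$. So $S$ is central in $G'$, with unipotent quotient $G_1/S_1$. By \ref{lem:central} it is central in $G$.

\emph{Step 4: $G^0/S$ is unipotent.} The preimage of a subgroup $\mu_p\subseteq G^0/S$ would be connected and linearly reductive, hence diagonalizable, contradicting the maximality of $S$. It therefore suffices to see that an infinitesimal group $E$ containing no $\mu_p$ is unipotent. The Lie algebra of $E$ has no nonzero toral element, so $E_1$ is unipotent. Moreover $E/E_1$ embeds in $E^{(p)}$, which contains no $\mu_p$ because $k$ is perfect. We conclude by induction on the order.

\emph{Step 5: the group $\Gamma=G(k)$.} By (D2), every abelian subgroup of $\Gamma$ of order invertible in $k$ is centralized by its normalizer. Let $\Gamma_\ell$ be a Sylow $\ell$-subgroup with $\ell\ne p$. A maximal abelian normal subgroup of $\Gamma_\ell$ is its own centralizer in $\Gamma_\ell$, and it is central by what we just said. So $\Gamma_\ell$ is abelian, and hence central in its normalizer. By Burnside's transfer theorem, $\Gamma$ has a normal $\ell$-complement.

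The intersection $P$ of these complements is a normal $p$-subgroup (trivial if $p=0$), and $\Gamma/P$ is abelian of order invertible in $k$. By the Schur--Zassenhaus theorem, $P$ has a complement $\Gamma'$ in $\Gamma$.

Set $Z=S$ and $N=G^0\rtimes P$. Then $N/Z$ is unipotent and $G/N\simeq\Gamma'$. Finally $S\times\Gamma'$ is a diagonalizable subgroup of $G$, so its character group is small by (D1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The map $G\Cov\to\Spec R$ is surjective, so we may assume that $\Spec R$ is irreducible. Let $\eta$ be its generic point. The stack $\B G$ is then irreducible, and $G\Cov$ is irreducible if and only if it is contained in $\overline{\B G}$.

Suppose first that all geometric fibers of $G$ satisfy (D1) and (D2). By \ref{prop:structure} they are admissible, and by \ref{prop:sufficient} all geometric fibers of $G\Cov$ are integral. So $\B G$ is dense in every fiber, and $G\Cov$ is irreducible.

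Suppose instead that (D1) or (D2) fails for a diagonalizable subgroup $T\subseteq G_K$, where $\Spec K\to\Spec R$ is a geometric point. Put $M=X(T)$ and let $H=\D(M)$ over $R$, so that $H_K=T$. We construct $B\in\LAlg^H_R(R)$ with no fiber in $\overline{\B H}$, and such that $B\otimes K$ satisfies \eqref{eq:rank} for $T\subseteq G_K$.

If $M$ is not small, take the cover given by \ref{prop:notsmall}. Otherwise there are $\chi\ne\chi'$ in $M$ violating (D2). Every simple $G_K$-module descends to any algebraically closed field over which the fiber is defined, so $\chi$ and $\chi'$ have equal multiplicities in all representations of $G_K$. The trivial representation shows that both are nonzero. Let
\[
B=R\oplus\bigoplus_{0\neq m\in M}B_m,
\]
where the second summand is a square zero ideal, $B_{-\chi}=0$, $B_{-\chi'}=R^2$, and $B_m=R$ for the other $m$. Then $B\otimes K$ satisfies \eqref{eq:rank}. The ranks of the graded pieces are locally constant on $\LAlg^H_R$ and equal to $1$ on $\B H$. So no fiber of $B$ lies in $\overline{\B H}$.

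Let $\stY_B$ be the base change of $\beta\colon\stY_{G,H}\to\LAlg^H_R$ along $B\colon\Spec R\to\LAlg^H_R$. It is smooth over $R$ by Theorem \ref{C}. Its open substack $\alpha^{-1}(G\Cov)$ is nonempty by \ref{prop:slice}, 1). The image of this substack in $\Spec R$ is therefore open and nonempty, so it contains $\eta$.

By \eqref{eq:closure} we obtain a point of $G\Cov$ over $\eta$ that does not lie in $\overline{\B G}$. Hence both $G\Cov$ and its geometric generic fiber are reducible. By \ref{prop:sufficient}, the geometric generic fiber of $G$ is not admissible. The two cases together prove all the assertions.
\end{proof}

\end{document}
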